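\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\scal}[2]{\langle{#1}\mid{#2}\rangle}
\newcommand{\vuo}{\mathbin{\mbox{\footnotesize$\square$}}}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\KKK}{\boldsymbol{\mathcal K}}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\boldsymbol M}
\newcommand{\QQ}{\boldsymbol Q}
\newcommand{\SSS}{\boldsymbol S}
\newcommand{\VV}{\boldsymbol V}
\newcommand{\uu}{\boldsymbol u}
\newcommand{\ww}{\boldsymbol w}
\newcommand{\xx}{\boldsymbol x}
\newcommand{\dd}{\boldsymbol d}
\newcommand{\ee}{\boldsymbol e}
\newcommand{\aaa}{\boldsymbol a}
\newcommand{\cc}{\boldsymbol c}
\newcommand{\ii}{\mathrm i}
\newcommand{\weakly}{\rightharpoonup}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ran}{ran}
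\DeclareMathOperator{\zer}{zer}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{\sffamily Sharp step sizes for the primal-dual splitting of monotone
inclusions with cocoercive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the step sizes for which the Condat--V\~u algorithm converges
on every monotone inclusion with given constants. For arbitrary relaxation
parameters in $[\varepsilon,1]$, the known bound on the product of the step
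sizes is multiplied by $4/3$, with cocoercive operators on both the primal
and the dual side, and the new condition is necessary. For each constant
relaxation parameter in $\left]0,2\right[$, we give an explicit sufficient
condition which is also necessary, except possibly in one borderline case.
The results hold in Hilbert spaces and allow summable errors.
\end{abstract}

{\bf Keywords}: cocoercivity, Condat--V\~u algorithm, monotone inclusion,
primal-dual algorithm, relaxation, step size, Zames--Falb multiplier

{\bf Mathematics Subject Classifications (2020)} 47H05, 47J25, 49M29, 90C25

\section{Introduction}

The splitting algorithm of V\~u \cite{Vu} and Condat \cite{Condat} is a
standard method for composite monotone inclusions. It activates set-valued
operators through their resolvents and cocoercive operators through explicit
steps. Here $C\colon\HH\to\HH$ is called $\mu$-cocoercive when
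\begin{equation}
\scal{x-y}{Cx-Cy}\geq\mu\|Cx-Cy\|^2\quad\text{for all }x,y\in\HH.
\end{equation}
The usual analysis views the algorithm as a forward-backward iteration in a
renormed space. The step sizes must then be small enough for a certain
quadratic form to define a norm. We remove this restriction and find where
convergence actually stops. The setting is that of \cite{Vu}, which goes
back to \cite{CP}; the symbol $\vuo$ stands for the parallel sum.

\begin{problem}\label{prob1}
The data are real Hilbert spaces $\HH,\GG_1,\ldots,\GG_m$, strictly positive
weights $\omega_1,\ldots,\omega_m$ with sum $1$, a vector $z\in\HH$, a
maximally monotone $A\colon\HH\to2^\HH$, and a $\mu$-cocoercive
$C\colon\HH\to\HH$. Each index $i\in\{1,\ldots,m\}$ comes with a vector
$r_i\in\GG_i$, a nonzero bounded linear $L_i\colon\HH\to\GG_i$, and
maximally monotone operators $B_i$ and $D_i$ on $\GG_i$, the latter being
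$\nu_i$-strongly monotone. The constants $\mu$ and $\nu_i$ lie in
$\left]0,+\infty\right]$, where $\mu=+\infty$ means $C=0$ and
$\nu_i=+\infty$ means $D_i^{-1}=0$. We seek a point in the set $\mathcal P$
of all $\overline x\in\HH$ such that
\begin{equation}\label{primal}
z\in A\overline x+\sum_{i=1}^m\omega_iL_i^*
\big((B_i\vuo D_i)(L_i\overline x-r_i)\big)+C\overline x,
\end{equation}
and a point in the set $\mathcal D$ of all
$(\overline v_1,\ldots,\overline v_m)$ such that, for some $x\in\HH$,
\begin{equation}\label{dual}
z-\sum_{i=1}^m\omega_iL_i^*\overline v_i\in Ax+Cx
\quad\text{and}\quad
\overline v_i\in(B_i\vuo D_i)(L_ix-r_i)\quad(1\leq i\leq m).
\end{equation}
\end{problem}

Two particular cases show what is gained. In both, $m=1$, $L=L_1$, the primal
and dual step sizes are $\tau$ and $\sigma$, and $(\lambda_n)_{n\in\NN}$ are
the relaxation parameters.

\begin{example}\label{ex1}
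Let $\tau<2\mu$ and $\sigma<2\nu_1$. For $\lambda_n\equiv1$, the weakest
convergence condition that we know of in the presence of cocoercive terms is
\begin{equation}\label{old}
\tau\sigma\|L\|^2<\Big(1-\frac{\tau}{2\mu}\Big)
\Big(1-\frac{\sigma}{2\nu_1}\Big);
\end{equation}
see \cite[Section~3]{LP}, and \cite{Condat,DY} for $\nu_1=+\infty$. We prove
convergence for every sequence $(\lambda_n)_{n\in\NN}$ in $[\varepsilon,1]$
when
\begin{equation}\label{new}
\tau\sigma\|L\|^2<\frac43\Big(1-\frac{\tau}{2\mu}\Big)
\Big(1-\frac{\sigma}{2\nu_1}\Big),
\end{equation}
and we show that it can fail whenever \eqref{new} is violated.
\end{example}

\begin{example}\label{ex2}
When $C=0$ and $D_1^{-1}=0$, the method is the relaxed form of the
Chambolle--Pock algorithm \cite{ChP}. For minimization problems, convergence
is known when $\tau\sigma\|L\|^2\leq1$ and
$\lambda_n\equiv\lambda\in\left]0,2\right[$ \cite{Condat}, and when
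$\tau\sigma\|L\|^2<4/3$ and $\lambda_n\equiv1$ \cite{BUG,HMY,LY}. We show
that the exact condition for monotone inclusions with
$\lambda_n\equiv\lambda$ is $\tau\sigma\|L\|^2<\Theta(\lambda)$, where
\begin{equation}\label{Theta}
\Theta(\lambda)=
\begin{cases}
(2-\lambda)^2&\text{if }0<\lambda\leq2-\sqrt2,\\[1mm]
\dfrac{4}{\lambda(4-\lambda)}&\text{if }2-\sqrt2\leq\lambda<2.
\end{cases}
\end{equation}
This function decreases from $4$ to $1$, and $\Theta(1)=4/3$.
\end{example}

Section~\ref{s2} fixes the notation and contains two lemmas. The convergence
theorem and its converse are proved in Section~\ref{s3}, which ends with a
discussion of related work. Section~\ref{s4} treats convex minimization.

\section{Notation and background}\label{s2}

Our terminology is that of \cite{BC}. We write $\gra A$, $\ran A$, $\zer A$,
and $J_A=(\Id+A)^{-1}$ for the graph, range, set of zeros, and resolvent of
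an operator $A$, and we set $A\vuo B=(A^{-1}+B^{-1})^{-1}$. Weak convergence
is written $\weakly$. The operator $A$ is uniformly monotone at $x$ if
$\scal{x-y}{u-v}\geq\phi(\|x-y\|)$ for all $u\in Ax$ and $(y,v)\in\gra A$,
where $\phi\colon\left[0,+\infty\right[\to[0,+\infty]$ is increasing and
vanishes only at $0$. For $\mu<+\infty$, an operator $C$ is $\mu$-cocoercive
if and only if $2\mu C-\Id$ is nonexpansive. The inverse of a maximally
monotone, $\nu$-strongly monotone operator is defined everywhere and
$\nu$-cocoercive. The proper lower semicontinuous convex functions on $\HH$
form the class $\Gamma_0(\HH)$. For such functions, $f^*$ is the conjugate,
$\prox_f=J_{\partial f}$, and $f\vuo g$ is the infimal convolution.

The $\ell^p$ norm of a sequence $u=(u_n)$ in a Hilbert space is $\|u\|_p$.
Sequences indexed by $\NN$ are extended by $0$ to $\ZZ$. The Fourier
transform $\widehat u(\theta)=\sum_nu_ne^{-\ii n\theta}$ of $u\in\ell^2$
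takes its values in the complexified space, whose scalar product is linear
in the first variable. The symbol $\int$ denotes the mean over
$\theta\in[-\pi,\pi]$, so that Parseval's identity reads
$\sum_n\scal{u_n}{w_n}=\int\re\scal{\widehat u}{\widehat w}$.

For $\lambda\in\left]0,2\right[$ and $t\in[0,4/\lambda^2]$, define
\begin{equation}\label{phipsi}
\varphi_\lambda(t)=\frac\lambda2+\frac{1-\lambda}{1+\sqrt{1+(1-\lambda)t}},
\qquad
\psi_\lambda(t)=1-\bigg(\lambda-1+
\frac{4-2\lambda}{1+\sqrt{1+(4-2\lambda)t}}\bigg)^2.
\end{equation}
We have $\varphi_\lambda\leq\varphi_\lambda(0)=1/2$. The expression squared
in $\psi_\lambda$ decreases strictly from $1$ to $1-(2-\lambda)^2/2>-1$.
Hence
\begin{equation}\label{maxpsi}
\psi_\lambda(0)=0,\qquad\psi_\lambda(t)>0\ \text{ for }t>0,\qquad
\max\psi_\lambda=(2-\lambda)^2/\Theta(\lambda),
\end{equation}
and the maximum is attained at $t=4/\lambda^2$ when $\lambda\geq2-\sqrt2$.
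These two functions arise as follows. For $\theta\in[-\pi,\pi]$, put
\begin{equation}\label{symbols}
\delta=\frac{e^{\ii\theta}-1}{\lambda},\qquad\zeta=1+\delta,\qquad
\xi=1+2\delta,\qquad t=|\delta|^2.
\end{equation}
Then $t$ ranges over $[0,4/\lambda^2]$, neither $\zeta$ nor $\xi$ vanishes,
and $\re\delta=-\lambda t/2$. Therefore $|\zeta|^2=1+(1-\lambda)t$,
$|\xi|^2=1+(4-2\lambda)t$, and
\begin{equation}\label{id1}
\re(\overline\zeta\delta)=\frac{(2-\lambda)t}{2},\qquad
|\zeta|-\re\zeta=t\varphi_\lambda(t).
\end{equation}
Since $\zeta^2-\xi=\delta^2$, we also have
$t^2=|\zeta|^4+|\xi|^2-2\re(\xi\overline\zeta^2)$, whence
\begin{equation}\label{id2}
2\big(|\xi||\zeta|^2-\re(\xi\overline\zeta^2)\big)
=t^2-\big(|\xi|-|\zeta|^2\big)^2=t^2\psi_\lambda(t).
\end{equation}

Let $\mathcal N$ be the class of functions of the form
\begin{equation}
\chi(\theta)=\beta_0-\sum_{j\geq1}\beta_j\cos^j\theta,
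\quad\text{where }\beta_j\geq0\text{ and }\sum_{j\geq1}\beta_j<\beta_0.
\end{equation}
Such a function has an absolutely convergent Fourier series and satisfies
$\chi\geq\chi(0)>0$. The first lemma is a form of the classical positivity
property of Zames--Falb multipliers \cite{WB,ZF}.

\begin{lemma}\label{ZF}
Let $\chi\in\mathcal N$, and let $u$ and $w$ be sequences in $\ell^2$ such
that $\scal{u_n-u_k}{w_n-w_k}\geq0$ for all $n,k\in\ZZ$. Then
$\int\chi\re\scal{\widehat u}{\widehat w}\geq0$.
\end{lemma}
\begin{proof}
Letting $k\to+\infty$ gives $\scal{u_n}{w_n}\geq0$, so
$\int\re\scal{\widehat u}{\widehat w}\geq0$. For every $k\in\NN$,
\[
\int(1-\cos k\theta)\re\scal{\widehat u}{\widehat w}
=\frac12\sum_{n\in\ZZ}\scal{u_{n+k}-u_n}{w_{n+k}-w_n}\geq0.
\]
Now $\chi=\chi(0)+\sum_{j\geq1}\beta_j(1-\cos^j\theta)$, and $\cos^j\theta$
is a convex combination of the functions $\cos k\theta$, $0\leq k\leq j$.
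\end{proof}

The second lemma constructs the multipliers that make our estimates sharp.

\begin{lemma}\label{mult}
For every $\lambda\in\left]0,2\right[$, there is a function $\chi$ such that
$\chi$, $\chi|\zeta|$, $\chi|\xi|$, and $\chi|\zeta||\xi|$ all belong to
$\mathcal N$.
\end{lemma}
\begin{proof}
Set $s=\cos\theta$, $\gamma=\lambda-1$, $k=1-\lambda/2$,
$a=2\gamma/(1+\gamma^2)\in\left]-1,1\right[$, and
$b=2k/(1+k^2)\in\left]0,1\right[$. Since
$\zeta=(e^{\ii\theta}+\gamma)/\lambda$ and $\xi=2(e^{\ii\theta}-k)/\lambda$,
the functions $|\zeta|$ and $|\xi|$ are positive constant multiples of
$\sqrt{1+as}$ and $\sqrt{1-bs}$. Call a power series in $s$
\emph{admissible} if its coefficients of degree at least $1$ are
nonpositive. The functions below are holomorphic on a disc of radius larger
than $1$. They therefore define elements of $\mathcal N$ as soon as they are
admissible and strictly positive at $s=1$. Recall that
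$\sqrt{1-y}=1-\sum_{j\geq1}c_jy^j$ with $c_j>0$.

Suppose that $\lambda\leq1$, so that $a\leq0$, and take $\chi=1$. The series
$\sqrt{1+as}$ and $\sqrt{1-bs}$ are admissible. So is their product: with
$p=(b-a)/2>0$ and $q=(b+a)/2$, it is equal near $s=0$ to
\[
\sqrt{(1-ps)^2-q^2s^2}=1-ps-\sum_{j\geq1}c_jq^{2j}s^{2j}(1-ps)^{1-2j}.
\]

Suppose now that $\lambda>1$, so that $a>0$. Let $\eta=b/(a+b)$ if $a<b$, and
$\eta=b/(2a+b)$ otherwise. Define
\[
F=\sqrt{1-as}-\eta\sqrt{1+as},\qquad
G=\sqrt{1-a^2s^2}-\eta(1+as),\qquad H=\frac1{\sqrt{1-bs}},
\]
and take $\chi=FH$. Up to positive constants, the four functions in the
statement are $FH$, $GH$, $F$, and $G=F\sqrt{1+as}$. They are strictly
positive at $s=1$ if and only if
$\eta<\sqrt{(1-a)/(1+a)}=(1-\gamma)/(1+\gamma)$, that is,
$\eta/(1-\eta)<k/\gamma$. We have
\[
\frac ba=\frac k\gamma\cdot\frac{1+\gamma^2}{1+k^2}.
\]
If $a<b$, then $\gamma<k$ and $\eta/(1-\eta)=b/a<k/\gamma$. If $a\geq b$,
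then $\eta/(1-\eta)=b/(2a)<k/\gamma$.

The series $G$ is clearly admissible. So is $F$, because
\begin{equation}\label{Fsplit}
F=(1-\eta)\sqrt{1-as}-\eta\big(\sqrt{1+as}-\sqrt{1-as}\,\big)
\end{equation}
and the last bracket has nonnegative coefficients. Both $F$ and $G$ have
constant term $1-\eta$ and linear coefficient at most $-\eta a$. Write
$H=\sum_{j\geq0}h_js^j$, where $h_0=1$, $h_1=b/2$, and $0<h_j\leq bh_{j-1}$.

If $a<b$ and $j\geq1$, the coefficients of $s^j$ in $FH$ and $GH$ are at most
$((1-\eta)b-\eta a)h_{j-1}=0$.

If $a\geq b$, then $H\sqrt{1-as}=\sqrt{1-(a-b)s/(1-bs)}$ is admissible, and
so is $FH$ by \eqref{Fsplit}. The linear coefficient of $GH$ is
$(1-\eta)b/2-\eta a=0$. For $j\geq2$, its coefficient of $s^j$ is at most
\[
(1-\eta)h_j-\eta ah_{j-1}-\frac{a^2}2h_{j-2}
\leq\frac{(1-\eta)b}{2}h_{j-1}-\frac{a^2}2h_{j-2}
\leq\frac{b^2-a^2}{2}h_{j-2}\leq0.\qedhere
\]
\end{proof}

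\section{Algorithm and convergence}\label{s3}

Iteration \eqref{algo} below is that of \cite[Theorem~3.1]{Vu}, without any
modification. To step sizes $\tau,\sigma_1,\ldots,\sigma_m>0$ and a number
$\lambda\in\left]0,2\right[$ we attach
\begin{equation}\label{alpha}
\alpha_0=\frac\tau\mu,\qquad
\alpha_i=\frac{\sigma_i}{\nu_i}\quad(1\leq i\leq m),\qquad
\kappa_i(t)=2-\lambda-\alpha_i\varphi_\lambda(t)\quad(0\leq i\leq m).
\end{equation}

\begin{theorem}\label{main}
In Problem~\ref{prob1}, assume that $\mathcal P\neq\varnothing$. Let
$\tau,\sigma_1,\ldots,\sigma_m>0$ and $(\lambda_n)_{n\in\NN}$ satisfy one of
the following.
\begin{enumerate}
\item[\rm(a)] $(\lambda_n)_{n\in\NN}$ lies in $[\varepsilon,1]$ for some
$\varepsilon>0$, and
\begin{equation}\label{condA}
\max_{0\leq i\leq m}\alpha_i<2,\qquad
3\tau\bigg\|\sum_{i=1}^m\frac{\omega_i\sigma_i}{2-\alpha_i}L_i^*L_i\bigg\|
<2-\alpha_0.
\end{equation}
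\item[\rm(b)] $\lambda_n\equiv\lambda\in\left]0,2\right[$, and
\begin{equation}\label{condB}
\max_{0\leq i\leq m}\alpha_i<4-2\lambda,\qquad
\tau\psi_\lambda(t)\bigg\|\sum_{i=1}^m
\frac{\omega_i\sigma_i}{\kappa_i(t)}L_i^*L_i\bigg\|<\kappa_0(t)
\ \text{ for all }t\in[0,4/\lambda^2].
\end{equation}
\end{enumerate}
Take absolutely summable sequences $(a_{1,n})$, $(a_{2,n})$ in $\HH$ and
$(b_{i,n})$, $(c_{i,n})$ in $\GG_i$. From arbitrary $x_0\in\HH$ and
$v_{i,0}\in\GG_i$, iterate
\begin{equation}\label{algo}
(\forall n\in\NN)\quad
\left\lfloor
\begin{array}{l}
p_n=J_{\tau A}\big(x_n-\tau\big(\sum_{i=1}^m\omega_iL_i^*v_{i,n}
+Cx_n+a_{1,n}-z\big)\big)+a_{2,n}\\
y_n=2p_n-x_n\\
x_{n+1}=x_n+\lambda_n(p_n-x_n)\\
\text{\rm for }i=1,\ldots,m\\
\left\lfloor
\begin{array}{l}
q_{i,n}=J_{\sigma_iB_i^{-1}}\big(v_{i,n}+\sigma_i(L_iy_n-D_i^{-1}v_{i,n}
-c_{i,n}-r_i)\big)+b_{i,n}\\
v_{i,n+1}=v_{i,n}+\lambda_n(q_{i,n}-v_{i,n}).
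\end{array}\right.
\end{array}\right.
\end{equation}
Then there exist $\overline x\in\mathcal P$ and
$(\overline v_1,\ldots,\overline v_m)\in\mathcal D$, satisfying \eqref{dual}
with $x=\overline x$, which have these properties.
\begin{enumerate}
\item\label{t1} $x_n\weakly\overline x$ and $v_{i,n}\weakly\overline v_i$ for
every $i\in\{1,\ldots,m\}$.
\item\label{t2} If $A$ or $C$ is uniformly monotone at $\overline x$, then
$x_n\to\overline x$.
\item\label{t3} If $B_j^{-1}$ or $D_j^{-1}$ is uniformly monotone at
$\overline v_j$, then $v_{j,n}\to\overline v_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Steps 1 and 2 show that, whatever the step sizes, it is enough to prove that
the increments are square summable. Step 3 does this under (a), and Steps 4
and 5 under (b).

\medskip\noindent\emph{Step 1: Reformulation.}
Let $\KK_0$ be $\HH$ with its scalar product multiplied by $1/\tau$, let
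$\KK_i$ be $\GG_i$ with its scalar product multiplied by $\omega_i/\sigma_i$,
and let $\KKK=\KK_0\oplus\cdots\oplus\KK_m$, with generic element
$\uu=(u_0,\ldots,u_m)$. From now on, norms and scalar products are those of
these spaces. For $1\leq i\leq m$, set
\[
M_0=\tau(A(\cdot)-z),\quad Q_0=\tau C,\quad
M_i=\sigma_i(B_i^{-1}(\cdot)+r_i),\quad Q_i=\sigma_iD_i^{-1},\quad
T_i=\sigma_iL_i.
\]
The adjoint of $T_i\colon\KK_0\to\KK_i$ is $T_i^*=\tau\omega_iL_i^*$. For
$0\leq i\leq m$, the operator $M_i$ is maximally monotone and
\begin{equation}\label{QN}
Q_i=\frac{\alpha_i}{2}(\Id+N_i),\quad\text{where $N_i$ is nonexpansive.}
\end{equation}
Let $\MM$ and $\QQ$ act componentwise on $\KKK$ through the $M_i$ and the
$Q_i$, and put
\[
R\uu=\sum_{i=1}^mT_i^*u_i,\quad
\SSS\uu=(R\uu,-T_1u_0,\ldots,-T_mu_0),\quad
\VV\uu=\uu-(R\uu,T_1u_0,\ldots,T_mu_0).
\]
The operator $\SSS$ is skew. The operator $\VV$ is self-adjoint, with
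$\scal{\uu}{\VV\uu}=\|\uu\|^2-2\scal{u_0}{R\uu}$, but it need not be positive
or invertible. For all $k_1,\ldots,k_m>0$, the Cauchy--Schwarz inequality
applied to $\scal{x}{R\uu}=\sum_{i\geq1}\scal{T_ix}{u_i}$ gives
\begin{equation}\label{CS}
\|R\uu\|^2\leq\tau\bigg\|\sum_{i=1}^m\frac{\omega_i\sigma_i}{k_i}L_i^*L_i
\bigg\|\;\sum_{i=1}^mk_i\|u_i\|^2.
\end{equation}
Since $\SSS+\QQ$ is monotone and Lipschitzian, $\MM+\SSS+\QQ$ is maximally
monotone \cite[Corollary~25.5]{BC}. The set $Z=\zer(\MM+\SSS+\QQ)$ consists
of the points $(x,\overline v_1,\ldots,\overline v_m)$ which satisfy
\eqref{dual}. Thus $Z\subset\mathcal P\times\mathcal D$, and
$Z\neq\varnothing$ because $\mathcal P\neq\varnothing$.

Set
\begin{align*}
\xx_n&=(x_n,v_{1,n},\ldots,v_{m,n}),&
\aaa_n&=(a_{2,n},b_{1,n},\ldots,b_{m,n}),\\
\ww_n&=(p_n,q_{1,n},\ldots,q_{m,n})-\aaa_n,&
\cc_n&=\big(-\tau a_{1,n},(\sigma_i(2L_ia_{2,n}-c_{i,n}))_{1\leq i\leq m}\big).
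\end{align*}
Then \eqref{algo} states that
\[
\cc_n+\VV(\xx_n-\ww_n)-\SSS\ww_n-\QQ\xx_n\in\MM\ww_n,\qquad
\xx_{n+1}=\xx_n+\lambda_n(\ww_n+\aaa_n-\xx_n).
\]
Choose $\uu_0\in Z$ and define $\uu_{n+1}=\uu_n+\lambda_n(\ww_n-\uu_n)$. We
have $\xx_{n+1}-\uu_{n+1}=(1-\lambda_n)(\xx_n-\uu_n)+\lambda_n\aaa_n$ and
$\sup_n|1-\lambda_n|<1$, so $\sum_n\|\xx_n-\uu_n\|<+\infty$. It therefore
suffices to study $(\uu_n)$. The sequence
$\ee_n=\cc_n+\VV(\xx_n-\uu_n)-\QQ\xx_n+\QQ\uu_n$ is in $\ell^1$, and
\begin{equation}\label{rec}
\begin{cases}
\dd_n=\ww_n-\uu_n,\qquad\uu_{n+1}=\uu_n+\lambda_n\dd_n,\\
\ww_n^*:=\ee_n-\VV\dd_n-\SSS\ww_n-\QQ\uu_n\in\MM\ww_n.
\end{cases}
\end{equation}
In components,
\begin{equation}\label{comp}
\begin{aligned}
e_{0,n}&=w_{0,n}^*+d_{0,n}+Q_0u_{0,n}+R\uu_n,\\
e_{i,n}&=w_{i,n}^*+d_{i,n}+Q_iu_{i,n}-T_i(u_{0,n}+2d_{0,n})
\qquad(1\leq i\leq m).
\end{aligned}
\end{equation}
To \emph{center} \eqref{rec} at a point $\overline\uu\in Z$ is to subtract
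$\overline\uu$ from $\uu_n$ and $\ww_n$, and to replace $\MM$ and $\QQ$ by
$\MM(\cdot+\overline\uu)+\SSS\overline\uu+\QQ\overline\uu$ and
$\QQ(\cdot+\overline\uu)-\QQ\overline\uu$. This preserves the form of
\eqref{QN} and \eqref{rec}, leaves $\dd_n$ and $\ee_n$ unchanged, and lets us
assume that $0\in M_i0$ and $N_i0=0$ for every $i$.

Below, $c$ and $K$ denote strictly positive constants which may change from
line to line. They depend only on the $T_i$, the $\alpha_i$, and
$\varepsilon$ or $\lambda$. In particular, they do not depend on $\MM$.

\medskip\noindent\emph{Step 2: Square summability of $\dd$ implies
\ref{t1}--\ref{t3}.}
Center \eqref{rec} at any $\overline\uu\in Z$, and put
\[
E_n=\scal{\uu_n}{\VV\uu_n},\qquad
\Gamma_{i,n}=\scal{w_{i,n}}{w_{i,n}^*+Q_iu_{i,n}}
+\frac{\alpha_i}4\|d_{i,n}\|^2.
\]
By \eqref{QN}, for all $u,w\in\KK_i$,
\[
\scal{w}{Q_iu}+\frac{\alpha_i}4\|w-u\|^2
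=\frac{\alpha_i}4\big(\|w+N_iu\|^2+\|u\|^2-\|N_iu\|^2\big)\geq0.
\]
Hence $\Gamma_{i,n}\geq\scal{w_{i,n}}{w_{i,n}^*}\geq0$. Next,
$E_{n+1}-E_n=2\lambda_n\scal{\ww_n}{\VV\dd_n}
-\lambda_n(2-\lambda_n)\scal{\dd_n}{\VV\dd_n}$. Since $\SSS$ is skew,
\eqref{rec} turns this into
\begin{equation}\label{energy}
\frac{E_{n+1}-E_n}{\lambda_n}+2\sum_{i=0}^m\Gamma_{i,n}
=2\scal{\ww_n}{\ee_n}-(2-\lambda_n)\scal{\dd_n}{\VV\dd_n}
+\sum_{i=0}^m\frac{\alpha_i}2\|d_{i,n}\|^2.
\end{equation}
The first line of \eqref{comp} gives
$\Gamma_{0,n}=\scal{u_{0,n}+d_{0,n}}{e_{0,n}-d_{0,n}-R\uu_n}
+\alpha_0\|d_{0,n}\|^2/4$. Consequently, with
$\eta_n=\|\dd_n\|+\|\ee_n\|$,
\begin{equation}\label{compare}
\big|\,\|\uu_n\|^2+2\Gamma_{0,n}-E_n\big|\leq K\eta_n(\|\uu_n\|+\eta_n).
\end{equation}
This estimate takes the place of the positivity of $\VV$.

Assume that $\dd\in\ell^2$. Put $r=\|\uu_0\|+\|\dd\|_2+\|\ee\|_1$ and
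$U_k=\max_{n\leq k}\|\uu_n\|$. Summing \eqref{energy}, multiplied by
$\lambda_n$, shows that $E_n\leq Kr(r+U_k)$ for $n\leq k$. By
\eqref{compare}, $U_k^2\leq Kr(r+U_k)$, and therefore
\begin{equation}\label{sup}
\|\uu\|_\infty+\|\ww\|_\infty\leq K\big(\|\uu_0\|+\|\dd\|_2+\|\ee\|_1\big).
\end{equation}
Thus $(E_n)$ is bounded and the right-hand side of \eqref{energy} is
absolutely summable. It follows that $(E_n)$ converges and that
$\Gamma_{i,n}\to0$. By \eqref{compare}, $(\|\uu_n\|)$ converges.

In the original variables, we have shown that $(\|\uu_n-\overline\uu\|)$
converges for every $\overline\uu\in Z$. Moreover, $\ww_n-\uu_n\to0$ and
\[
(\MM+\SSS+\QQ)\ww_n\ni\ee_n-\VV\dd_n+\QQ\ww_n-\QQ\uu_n\to0.
\]
The graph of a maximally monotone operator is sequentially weak-strong
closed \cite[Proposition~20.38]{BC}, so every weak sequential cluster point
of $(\uu_n)$ lies in $Z$. By Opial's lemma \cite[Lemma~2.47]{BC}, $(\uu_n)$
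converges weakly to a point of $Z$, which gives \ref{t1}.

Now center at this limit. From $\Gamma_{i,n}\to0$ we get
$\scal{w_{i,n}}{w_{i,n}^*}\to0$ and then, since $d_{i,n}\to0$, also
$\scal{u_{i,n}}{Q_iu_{i,n}}\to0$. If $M_i$ or $Q_i$ is uniformly monotone at
$0$, it follows that $u_{i,n}\to0$. This gives \ref{t2} and \ref{t3}.

In the remaining steps, \eqref{rec} is centered at its starting point, so
that $\uu_0=0$.

\medskip\noindent\emph{Step 3: Under {\rm(a)}, $\dd\in\ell^2$.}
In this step, $\kappa_i=1-\alpha_i/2\in\left]0,1\right]$. By \eqref{condA}
and \eqref{CS}, there is $\vartheta\in\left]0,1\right[$ such that
\begin{equation}\label{RA}
(\forall\uu\in\KKK)\quad
\frac{3\|R\uu\|^2}{4\kappa_0}\leq\vartheta\sum_{i=1}^m\kappa_i\|u_i\|^2.
\end{equation}
Define a sequence in $\KK_0$ by $u_0^*=0$ and
$u_{n+1}^*=u_n^*+\lambda_n(w_{0,n}^*-u_n^*)$, and set
\begin{gather*}
f_n=-u_n^*-R\uu_n-Q_0u_{0,n},\qquad
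W_n=\sup_{(x,x^*)\in\gra M_0}\scal{u_{0,n}-x}{x^*-u_n^*},\\
\Lambda_n=E_n+W_n+\tfrac12\|f_n\|^2.
\end{gather*}
By \eqref{comp}, $w_{0,n}^*-u_n^*=f_n-d_{0,n}+e_{0,n}$. Let
$X_n=\scal{d_{0,n}}{w_{0,n}^*-u_n^*}$. For $(x,x^*)\in\gra M_0$,
\begin{multline*}
\scal{u_{0,n+1}-x}{x^*-u_{n+1}^*}
=(1-\lambda_n)\scal{u_{0,n}-x}{x^*-u_n^*}\\
+\lambda_n\scal{w_{0,n}-x}{x^*-w_{0,n}^*}+\lambda_n(1-\lambda_n)X_n,
\end{multline*}
and the middle term on the right is nonpositive. Hence
$W_{n+1}\leq(1-\lambda_n)W_n+\lambda_n(1-\lambda_n)X_n$. As $W_0=0$, every
$W_n$ is finite. The choice $(x,x^*)=(w_{0,n},w_{0,n}^*)$ shows that
$W_n\geq-X_n$, so
\begin{equation}\label{W}
W_{n+1}-W_n\leq\lambda_n(2-\lambda_n)\scal{d_{0,n}}{f_n-d_{0,n}+e_{0,n}}.
\end{equation}
The choice $(x,x^*)=(0,0)$ and the monotonicity of $Q_0$ show that
$W_n\geq\scal{u_{0,n}}{f_n+R\uu_n}$. Since \eqref{RA} implies
$\|R\uu_n\|^2\leq\frac43\sum_{i\geq1}\|u_{i,n}\|^2$, we obtain
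\begin{equation}\label{coercive}
\Lambda_n\geq\frac12\|f_n+u_{0,n}\|^2+\frac12\|u_{0,n}-R\uu_n\|^2
+\frac13\sum_{i=1}^m\|u_{i,n}\|^2\geq c\big(\|\uu_n\|^2+\|f_n\|^2\big).
\end{equation}

Fix $n$ and abbreviate $d=d_{0,n}$, $f=f_n$, $l=R\dd_n$, and
$Y=\sum_{i=1}^m\kappa_i\|d_{i,n}\|^2$. The vector
$h=(N_0u_{0,n+1}-N_0u_{0,n})/\lambda_n$ satisfies $\|h\|\leq\|d\|$. Put
\[
g=d-l-\frac{Q_0u_{0,n+1}-Q_0u_{0,n}}{\lambda_n}
=\kappa_0\Big(d-\frac l{\kappa_0}\Big)-(1-\kappa_0)h.
\]
The convexity of $\|\cdot\|^2$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{g}
\|g\|^2\leq\|d\|^2-2\scal dl+\frac{\|l\|^2}{\kappa_0},\qquad
\scal dg\leq\|d\|^2-\scal dl.
\end{equation}
By the definitions, $f_{n+1}+\lambda_ne_{0,n}=f+\lambda_n(g-f)$. Therefore
\[
\frac12\|f_{n+1}\|^2-\frac12\|f\|^2\leq-\lambda_n\scal f{f-g}
+\frac{\lambda_n^2}2\|f-g\|^2+\|\ee_n\|\,\|f_{n+1}\|.
\]
Combining this with \eqref{energy} and \eqref{W}, we get
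\begin{equation}\label{descent}
\Lambda_{n+1}-\Lambda_n\leq-\lambda_n\Phi(\lambda_n)
+K\|\ee_n\|\big(\|\uu_n\|+\|\dd_n\|+\|f_{n+1}\|\big),
\end{equation}
where $\Phi$ is the affine function
\[
\Phi(\lambda)=(2-\lambda)\big(\|\dd_n\|^2-2\scal dl+\scal d{d-f}\big)
-\sum_{i=0}^m\frac{\alpha_i}2\|d_{i,n}\|^2
+\scal f{f-g}-\frac\lambda2\|f-g\|^2.
\]
We bound $\Phi$ at the endpoints of $[0,1]$, using first \eqref{g} and
$\kappa_i\leq1$, and then the inequality
$\vartheta Y\geq3\|l\|^2/(4\kappa_0)$ from \eqref{RA}:
\begin{align*}
\Phi(1)&=\kappa_0\|d\|^2+Y-2\scal dl+\tfrac12\|d-f\|^2
+\tfrac12\big(\|d\|^2-\|g\|^2\big)\\
&\geq\kappa_0\|d\|^2+Y-\scal dl-\frac{\|l\|^2}{2\kappa_0}\\
&\geq\kappa_0\Big\|d-\frac l{2\kappa_0}\Big\|^2+(1-\vartheta)Y,\\[1mm]
\Phi(0)&=\sum_{i=0}^m(1+\kappa_i)\|d_{i,n}\|^2-4\scal dl
+\Big\|f-d-\frac g2\Big\|^2+\|d\|^2-\scal dg-\frac{\|g\|^2}4\\
&\geq\Big(\frac34+\kappa_0\Big)\|d\|^2+2Y-\frac52\scal dl
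-\frac{\|l\|^2}{4\kappa_0}\\
&\geq\frac{\kappa_0}2\|d\|^2+\frac{5\kappa_0}4\Big\|d-\frac l{\kappa_0}\Big\|^2
+2(1-\vartheta)Y.
\end{align*}
Since $\|l\|^2\leq KY$, both lower bounds are at least $c\|\dd_n\|^2$, and
hence $\Phi(\lambda_n)\geq c\|\dd_n\|^2$. We also have
$\|\dd_n\|\leq(\|\uu_n\|+\|\uu_{n+1}\|)/\varepsilon$, so \eqref{coercive}
and \eqref{descent} yield
\begin{equation}\label{last}
\Lambda_{n+1}+c\|\dd_n\|^2\leq\Lambda_n
+K\|\ee_n\|\big(\sqrt{\Lambda_n}+\sqrt{\Lambda_{n+1}}\,\big).
\end{equation}
Thus $\sqrt{\Lambda_{n+1}}\leq\sqrt{\Lambda_n}+K\|\ee_n\|$, and
$(\Lambda_n)$ is bounded. Summing \eqref{last} gives $\dd\in\ell^2$.

\medskip\noindent\emph{Step 4: An a priori estimate under {\rm(b)}.}
For $\rho\geq0$, let $(\mathrm R_\rho)$ be the recursion \eqref{rec} with
$\uu_0=0$, with $\MM+\rho\Id$ in place of $\MM$, and with an arbitrary input
sequence $\ee$. By \eqref{comp}, it has a unique solution, given by
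\begin{equation}\label{solve}
\begin{aligned}
w_{0,n}&=\big((1+\rho)\Id+M_0\big)^{-1}
\big(u_{0,n}-Q_0u_{0,n}-R\uu_n+e_{0,n}\big),\\
w_{i,n}&=\big((1+\rho)\Id+M_i\big)^{-1}
\big(u_{i,n}-Q_iu_{i,n}+T_i(2w_{0,n}-u_{0,n})+e_{i,n}\big).
\end{aligned}
\end{equation}
These inverses are $(1+\rho)^{-1}$-Lipschitzian and vanish at $0$. In
particular, $\ww_n$ and $\dd_n$ are continuous functions of
$(\ee_0,\ldots,\ee_n)$.

Take $\chi$ from Lemma~\ref{mult}, and set $\chi_0=\chi|\xi|$ and
$\chi_i=\chi$ for $i\geq1$. Then $\chi_i$ and $\chi_i|\zeta|$ belong to
$\mathcal N$ for every $i$. We claim that a solution of $(\mathrm R_\rho)$
with $\ee\in\ell^2$ and $\ww\in\ell^2$ satisfies
\begin{equation}\label{apriori}
I:=\sum_{i=0}^m\int\chi_i\re\scal{\widehat w_i}{\widehat e_i}
\geq c\big(\|\dd\|_2^2+\rho\|\ww\|_2^2\big).
\end{equation}
Since $|1-\lambda|<1$, the sequences $\uu$, $\dd$, and $\ww^*$ are in
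$\ell^2$. Since $\uu_0=0$, we have $\widehat\dd=\delta\widehat\uu$ and
$\widehat\ww=\zeta\widehat\uu$, in the notation of \eqref{symbols}. Insert
\eqref{comp} in $I$. Three kinds of terms appear.

First, $(w_{i,n},w_{i,n}^*-\rho w_{i,n})\in\gra M_i$ for every $n\in\ZZ$, so
Lemma~\ref{ZF} gives
\begin{equation}\label{term1}
\int\chi_i\re\scal{\widehat w_i}{\widehat{w_i^*}}
\geq\rho\int\chi_i\|\widehat w_i\|^2.
\end{equation}

Second, let $h_{i,n}=N_iu_{i,n}$. By \eqref{QN}, the transform of
$(d_{i,n}+Q_iu_{i,n})_n$ is
$\delta\widehat u_i+\frac{\alpha_i}2(\widehat u_i+\widehat h_i)$. From
\eqref{id1} and
$2\re\scal{\zeta\widehat u_i}{\widehat h_i}\geq
-|\zeta|(\|\widehat u_i\|^2+\|\widehat h_i\|^2)$, we get
\begin{equation}\label{term2}
\re\scal{\zeta\widehat u_i}
{\delta\widehat u_i+\tfrac{\alpha_i}2(\widehat u_i+\widehat h_i)}
\geq\frac t2\kappa_i(t)\|\widehat u_i\|^2
+\frac{\alpha_i}4|\zeta|\big(\|\widehat u_i\|^2-\|\widehat h_i\|^2\big).
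\end{equation}
As $N_i$ is nonexpansive and $N_i0=0$, Lemma~\ref{ZF} applies to the
sequences $(u_{i,n}+h_{i,n})_n$ and $(u_{i,n}-h_{i,n})_n$ with the multiplier
$\chi_i|\zeta|$. So the last term of \eqref{term2} has a nonnegative integral
against $\chi_i$.

Third, the terms containing $R$ and $T_i$ contribute the integrand
\[
\chi|\xi|\re\scal{\zeta\widehat u_0}{R\widehat\uu}
-\chi\sum_{i=1}^m\re\scal{\xi T_i\widehat u_0}{\zeta\widehat u_i}
=\chi\re\Big(\big(|\xi|\zeta-\xi\overline\zeta\big)
\scal{\widehat u_0}{R\widehat\uu}\Big).
\]
By \eqref{id2},
$\big||\xi|\zeta-\xi\overline\zeta\big|^2=|\xi|t^2\psi_\lambda(t)$. We have
$\kappa_i(t)\geq2-\lambda-\alpha_i/2>0$. By \eqref{condB}, \eqref{CS}, and
compactness, there is $\vartheta\in\left]0,1\right[$, independent of $t$,
such that
$\psi_\lambda(t)\|R\widehat\uu\|^2\leq
\vartheta^2\kappa_0(t)\sum_{i\geq1}\kappa_i(t)\|\widehat u_i\|^2$.
The modulus of the above integrand is therefore at most
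\begin{equation}\label{term3}
\vartheta\chi t\,\big(|\xi|\kappa_0(t)\|\widehat u_0\|^2\big)^{1/2}
\bigg(\sum_{i=1}^m\kappa_i(t)\|\widehat u_i\|^2\bigg)^{1/2}
\leq\frac{\vartheta t}2\sum_{i=0}^m\chi_i\kappa_i(t)\|\widehat u_i\|^2.
\end{equation}
Since $t\|\widehat u_i\|^2=\|\widehat d_i\|^2$, the estimates
\eqref{term1}--\eqref{term3} add up to
\[
I\geq\sum_{i=0}^m\int\chi_i\Big(\rho\|\widehat w_i\|^2
+\frac{1-\vartheta}2\kappa_i(t)\|\widehat d_i\|^2\Big),
\]
which proves \eqref{apriori}.

\medskip\noindent\emph{Step 5: Under {\rm(b)}, $\dd\in\ell^2$.}
Let $\Omega$ be the set of those $\rho>0$ for which every input
$\ee\in\ell^2$ of $(\mathrm R_\rho)$ produces $\ww\in\ell^2$. By
\eqref{solve}, $\|\ww_n\|\leq K(1+\rho)^{-1}(\|\uu_n\|+\|\ee_n\|)$. As
$\|\uu_{n+1}\|\leq|1-\lambda|\,\|\uu_n\|+\lambda\|\ww_n\|$, every
sufficiently large $\rho$ belongs to $\Omega$.

Let $\rho\in\Omega$. Since $I\leq K\|\ww\|_2\|\ee\|_2$, \eqref{apriori} gives
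$\|\ww\|_2\leq K_0\rho^{-1}\|\ee\|_2$ for every $\ee\in\ell^2$, where
$K_0\geq1$ does not depend on $\rho$. Let $\|\cdot\|_{2,k}$ be the $\ell^2$
norm over the indices $n\leq k$. Replacing $\ee_n$ by $0$ for $n>k$ does not
change $\ww_0,\ldots,\ww_k$. Hence
$\|\ww\|_{2,k}\leq K_0\rho^{-1}\|\ee\|_{2,k}$ for every input, square
summable or not. Now let $|\rho'-\rho|\leq\rho/(2K_0)$, and let $\ww$ solve
$(\mathrm R_{\rho'})$ with input $\ee\in\ell^2$. Then $\ww$ solves
$(\mathrm R_\rho)$ with input $\ee+(\rho-\rho')\ww$, so
\[
(\forall k\in\NN)\quad
\|\ww\|_{2,k}\leq K_0\rho^{-1}\|\ee\|_2+\tfrac12\|\ww\|_{2,k}.
\]
Thus $\rho'\in\Omega$. Iterating this argument, we find that
$\Omega=\left]0,+\infty\right[$.

Finally, return to the input $\ee\in\ell^1$ of Step 1. For $\rho>0$, let
$(\uu^\rho,\ww^\rho,\dd^\rho)$ be the corresponding solution of
$(\mathrm R_\rho)$. It satisfies \eqref{apriori}, because $\rho\in\Omega$.
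It also satisfies \eqref{sup}, whose constant does not depend on the
operator $\MM+\rho\Id$. The Fourier coefficients of the $\chi_i$ are
absolutely summable, so $I\leq K\|\ww^\rho\|_\infty\|\ee\|_1$. Therefore
\[
\|\dd^\rho\|_2^2\leq K\|\ww^\rho\|_\infty\|\ee\|_1
\leq K\big(\|\dd^\rho\|_2+\|\ee\|_1\big)\|\ee\|_1,
\]
and $\|\dd^\rho\|_2+\|\ww^\rho\|_\infty\leq K\|\ee\|_1$ uniformly in $\rho$.
But $\ww^\rho$ solves $(\mathrm R_0)$ with input $\ee-\rho\ww^\rho$, and this
input tends to $\ee$ termwise as $\rho\downarrow0$. Hence
$\dd_n^\rho\to\dd_n$ for every $n$, and Fatou's lemma gives
$\|\dd\|_2\leq K\|\ee\|_1$.
\end{proof}

The next theorem shows that no better conditions can be stated in terms of
the step sizes, the weights, and the constants $\mu$, $\nu_i$, and $\|L_i\|$.

\begin{theorem}\label{sharp}
Fix $m$, the weights $\omega_i$, the constants $\mu$ and $\nu_i$, step sizes
$\tau$ and $\sigma_i$, and numbers $l_i>0$. Let $\HH=\GG_i=\RR^2$,
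$L_i=l_i\Id$, $z=0$, $r_i=0$, and
$\lambda_n\equiv\lambda\in\left]0,2\right[$. Assume one of the following.
\begin{enumerate}
\item\label{s:a} $\lambda=1$ and \eqref{condA} fails.
\item\label{s:b} $\max_i\alpha_i\neq4-2\lambda$ and \eqref{condB} fails.
\end{enumerate}
Then there are operators $A$, $C$, $B_i$, $D_i$ as in Problem~\ref{prob1},
with $0\in\mathcal P$, and a starting point for which the error-free
iterates $(x_n,v_{1,n},\ldots,v_{m,n})$ of \eqref{algo} do not converge. One
can replace $\RR^2$ by $\RR$ in case \ref{s:a}, and also when
$\max_i\alpha_i<4-2\lambda$ and \eqref{condB} fails at $t=4/\lambda^2$.
\end{theorem}
\begin{proof}
There is $t\in\left]0,4/\lambda^2\right]$ such that, with
$\kappa_i=\kappa_i(t)$ and $\psi=\psi_\lambda(t)>0$, either some $\kappa_j$
is nonpositive, or all are strictly positive and
\begin{equation}\label{fail}
\psi\Sigma\geq\kappa_0,\quad\text{where }
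\Sigma=\tau\sum_{i=1}^m\frac{\omega_i\sigma_il_i^2}{\kappa_i}.
\end{equation}
Indeed, in case \ref{s:a} we take $t=4$, for which $\kappa_i=1-\alpha_i/2$
and $\psi=3/4$. In case \ref{s:b}, if some $\alpha_j$ exceeds $4-2\lambda$,
then $\kappa_j(t)<0$ for small $t>0$. Otherwise the second inequality of
\eqref{condB} fails at some $t$, and $t\neq0$ by \eqref{maxpsi}.

Identify $\RR^2$ with $\mathbb C$, choose $\theta\in\left]0,\pi\right]$
corresponding to $t$ in \eqref{symbols}, and use the notation of Step 1
above. It suffices to specify the $M_i$ and the $Q_i$, since they determine
$A$, $B_i$, $C$, and $D_i$. Let $Q_i$ be multiplication by
$\gamma_i=\frac{\alpha_i}2(1-\zeta/|\zeta|)$, so that \eqref{QN} holds. Let
$M_i$ be multiplication by a number $\beta_i$ with $\re\beta_i\geq0$. By
\eqref{id1}, the number $P_i=\overline\zeta(\beta_i\zeta+\delta+\gamma_i)$
has real part $|\zeta|^2\re\beta_i+t\kappa_i/2$. By choosing $\beta_i$, we
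can thus give $P_i$ any value with $\re P_i\geq t\kappa_i/2$. By
\eqref{comp}, the sequences $\uu_n=e^{\ii n\theta}\uu$ and
$\ww_n=\zeta\uu_n$ solve \eqref{rec} with $\ee=0$ if and only if
\begin{equation}\label{eigen}
P_0u_0+\overline\zeta R\uu=0,\qquad
P_iu_i=\overline\zeta\xi T_iu_0\quad(1\leq i\leq m).
\end{equation}
Any solution $\uu\neq0$ gives a nonconvergent orbit of \eqref{algo}.

If $\kappa_j\leq0$, take $P_j=0$ and $u_j=1$. For $i\neq j$, take $u_i=0$ and
replace $M_i$ by the normal cone operator of $\{0\}$. This removes the
equations of index $i\neq j$ from \eqref{eigen}, and the remaining one holds.

Otherwise, \eqref{id2} shows that $-\xi\overline\zeta^2$ has a square root
$\varsigma$ with $\re\varsigma=t\sqrt\psi/2$. Take
\[
P_0=\varsigma\sqrt\psi\,\Sigma,\qquad u_0=1,\qquad
P_i=\frac{\kappa_i\varsigma}{\sqrt\psi},\qquad
u_i=\frac{\overline\zeta\xi\sigma_il_i}{P_i}\qquad(1\leq i\leq m).
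\]
Then \eqref{eigen} holds, $\re P_i=t\kappa_i/2$ for $i\geq1$, and
$\re P_0=t\psi\Sigma/2\geq t\kappa_0/2$ by \eqref{fail}.

When $t=4/\lambda^2$, we have $\theta=\pi$ and $\xi<0$, so all the numbers
used in the construction are real.
\end{proof}

\begin{remark}\label{rem}
We relate these theorems to the literature and describe their limits.
\begin{enumerate}
\item
Theorem~\ref{main}(a) contains \cite[Theorem~3.1]{Vu}. With
$s=\tau\sum_i\omega_i\sigma_i\|L_i\|^2$, the hypothesis made there is
\[
2\min\{\mu,\nu_1,\ldots,\nu_m\}
\min\{\tau^{-1},\sigma_1^{-1},\ldots,\sigma_m^{-1}\}(1-\sqrt s)>1.
\]
It forces $2-\alpha_i>2\sqrt s$ for every $i$, and hence \eqref{condA} with
$4$ in place of $3$. For $m=1$, \eqref{condA} is \eqref{new}, while its
version with $4$ is the condition \eqref{old} of Lorenz and Pock \cite{LP}.
\item
Let $m=1$ and $\max\{\alpha_0,\alpha_1\}<4-2\lambda$. By \eqref{maxpsi} and
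$\varphi_\lambda\leq1/2$, a simple sufficient condition for \eqref{condB} is
\begin{equation}\label{simple}
\tau\sigma_1\|L_1\|^2<\Theta(\lambda)
\Big(1-\frac{\alpha_0}{4-2\lambda}\Big)
\Big(1-\frac{\alpha_1}{4-2\lambda}\Big).
\end{equation}
The two are equivalent if $\lambda=1$ or $\alpha_0=\alpha_1=0$, which
justifies Example~\ref{ex2}. For constant relaxation, the hypotheses of
\cite[Theorem~3.1]{Condat}, where $\alpha_1=0$, imply \eqref{simple} with $1$
in place of $\Theta(\lambda)>1$.
\item
The constant $4/3$ is known for the unrelaxed Chambolle--Pock algorithm and
the linearized ADMM \cite{BUG,HMY,LY}. With a smooth term, enlarged ranges
were obtained for other methods, namely PAPC \cite{ZLY} and AFBA
\cite{DY,LY}. For \eqref{algo} itself, the recent paper \cite{DY} still
assumes \eqref{old}. Products of step sizes up to $4$ are reached in
\cite{CYBC} by a different iteration. Extrapolations other than
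$y_n=2p_n-x_n$ are studied in \cite{BUG,U}, and we do not consider them.
\item
The operators $\MM$, $\SSS$, $\QQ$, and $\VV$ come from \cite{CP,HY,Vu}.
Comparing two consecutive resolvent steps is the device behind the known
$4/3$ results. Step 3 adapts it to variable relaxation by means of the
Fitzpatrick function \cite{F} and the transportation formula for
enlargements \cite{BSS}. The continuation argument of Step 5 follows
Megretski and Rantzer \cite{MR}, whose framework was applied to optimization
algorithms in \cite{LRP}. Testing operator classes with complex
multiplications is familiar from \cite{RHY}, and the real case of
Theorem~\ref{sharp} extends the bilinear example of \cite{BUG}.
\item
We do not settle the borderline case $\max_i\alpha_i=4-2\lambda$ with
$\lambda\neq1$. Nor do we treat nonconstant relaxation parameters larger
than $1$, which \cite{Condat} allows for smaller step sizes.
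\end{enumerate}
\end{remark}

\section{Application to minimization problems}\label{s4}

We now specialize Theorem~\ref{main} to the variational model of
\cite{CP,Vu}.

\begin{problem}\label{prob2}
Keep $\HH$, $\GG_i$, $\omega_i$, $z$, $r_i$, and $L_i$ as in
Problem~\ref{prob1}. Take $f\in\Gamma_0(\HH)$, a differentiable convex
$h\colon\HH\to\RR$ whose gradient is $\mu^{-1}$-Lipschitzian, and
$g_i,\ell_i\in\Gamma_0(\GG_i)$, where $\ell_i$ is $\nu_i$-strongly convex.
Here $\mu=+\infty$ means that $h=0$, and $\nu_i=+\infty$ means that $\ell_i$
is the indicator function of $\{0\}$. We seek a point in the set
$\mathcal P_1$ of minimizers of
\begin{equation}\label{P1}
x\mapsto f(x)+h(x)-\scal xz+\sum_{i=1}^m\omega_i(g_i\vuo\ell_i)(L_ix-r_i),
\end{equation}
and a point in the set $\mathcal D_1$ of minimizers of
\begin{equation}\label{D1}
(v_1,\ldots,v_m)\mapsto(f^*\vuo h^*)\Big(z-\sum_{i=1}^m\omega_iL_i^*v_i\Big)
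+\sum_{i=1}^m\omega_i\big(g_i^*(v_i)+\ell_i^*(v_i)+\scal{v_i}{r_i}\big).
\end{equation}
\end{problem}

\begin{corollary}\label{cor}
In Problem~\ref{prob2}, assume that
\begin{equation}
z\in\ran\Big(\partial f+\sum_{i=1}^m\omega_iL_i^*
\big((\partial g_i\vuo\partial\ell_i)(L_i\cdot-r_i)\big)+\nabla h\Big).
\end{equation}
With parameters satisfying {\rm(a)} or {\rm(b)} of Theorem~\ref{main} and
absolutely summable errors, run \eqref{algo} with $\prox_{\tau f}$,
$\nabla h$, $\prox_{\sigma_ig_i^*}$, and $\nabla\ell_i^*$ in place of
$J_{\tau A}$, $C$, $J_{\sigma_iB_i^{-1}}$, and $D_i^{-1}$. Then there exist
$\overline x\in\mathcal P_1$ and
$(\overline v_1,\ldots,\overline v_m)\in\mathcal D_1$ with these properties.
\begin{enumerate}
\item $x_n\weakly\overline x$ and $v_{i,n}\weakly\overline v_i$ for every
$i\in\{1,\ldots,m\}$.
\item If $f$ or $h$ is uniformly convex at $\overline x$, then
$x_n\to\overline x$.
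\item If $g_j^*$ or $\ell_j^*$ is uniformly convex at $\overline v_j$, then
$v_{j,n}\to\overline v_j$.
\end{enumerate}
\end{corollary}
\begin{proof}
The Baillon--Haddad theorem \cite[Corollary~18.17]{BC} shows that $\nabla h$
is $\mu$-cocoercive. Theorem~\ref{main} thus applies to $A=\partial f$,
$C=\nabla h$, $B_i=\partial g_i$, and $D_i=\partial\ell_i$. The weak limit
satisfies
\[
z-\sum_{i=1}^m\omega_iL_i^*\overline v_i\in\partial(f+h)(\overline x),\qquad
L_i\overline x-r_i\in\partial(g_i^*+\ell_i^*)(\overline v_i)
\quad(1\leq i\leq m).
\]
Since $h$ and $\ell_i^*$ are finite and continuous, $(f+h)^*=f^*\vuo h^*$ and
$(g_i^*+\ell_i^*)^*=g_i\vuo\ell_i$ \cite[Theorem~15.3]{BC}. By the
Fenchel--Young inequality, the sum of the functions \eqref{P1} and \eqref{D1}
is nonnegative, and by the above inclusions it vanishes at the limit. Hence
$\overline x\in\mathcal P_1$ and
$(\overline v_1,\ldots,\overline v_m)\in\mathcal D_1$. The last two claims
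hold because uniform convexity at a point makes the subdifferential
uniformly monotone there.
\end{proof}

\begin{remark}
Every maximally monotone operator on $\RR$ is a subdifferential, so the
one-dimensional examples of Theorem~\ref{sharp} are instances of
Problem~\ref{prob2}.
\begin{enumerate}
\item
Condition \eqref{condA} is therefore sharp for minimization as well. For
instance, consider the minimization of $f+g\circ L+h$, where $\nabla h$ is
$\beta$-Lipschitzian. The unrelaxed Condat--V\~u algorithm converges on all
such problems that have a Kuhn--Tucker point if and only if
\begin{equation}
\frac34\tau\sigma\|L\|^2+\frac{\tau\beta}2<1.
\end{equation}
The condition in \cite{Condat,DY} has $1$ in place of $3/4$.
\item
Likewise, for $\lambda\in[2-\sqrt2,2[$, the inequality
$\lambda(4-\lambda)\tau\sigma\|L\|^2<4$ is the exact condition for the
relaxed Chambolle--Pock algorithm on minimization problems.
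\item
When \eqref{condB} fails only at points $t<4/\lambda^2$, our counterexamples
use operators which need not be subdifferentials. We do not claim that
\eqref{condB} is necessary for Problem~\ref{prob2} in that case.
\end{enumerate}
\end{remark}

\end{document}
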